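\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Ln}{\mathcal L}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Xb}{\bar X}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\conv}[1]{#1^\smile}
\newcommand{\gr}[1]{\lceil #1\rceil}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}

\title{Which Petri automata can be compared?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

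\begin{abstract}
\noindent
Brunet and Pous introduced Petri automata to reason about binary
relations. They proved that comparing these automata is
\expspace-complete under three restrictions: the nets are safe, their
runs are series-parallel, and converse, identity and the full relation
are absent. Nakamura obtained the same bound for all Kleene allegory
expressions.

We remove the three restrictions and find the exact limit of
decidability. Any net whose arcs carry distinct labels defines an
operation on relations. We prove that Kleene allegories extended with
this operation are decidable if and only if the runs of the net have
bounded bonds. By a new Kleene theorem, this happens precisely when the
operation can be built from finite graph patterns, union and iteration.
If the operation is only used on the left of inequations, the exact
condition is bounded width. Both conditions are decidable.

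With converse, identity and the full relation, comparison is
\expspace-complete for series-parallel automata, and 2\expspace-complete
for safe automata with bounded bonds.
\end{abstract}

\section{Introduction}

Starting from variables, the empty relation $0$, the identity $1$ and
the full relation $\top$, one can build binary relations by union,
intersection, composition, converse and transitive closure. The
resulting terms are the \emph{Kleene allegory expressions}, or
\emph{plain} expressions for short. We abbreviate $1\cup e^+$ to $e^*$,
and we write $\Rel\models e\le f$ when the inclusion holds under all
interpretations of the variables. Many natural operations are missing
from this list, for instance
\begin{align*}
 \mathsf{Bridge}(a,b,c,d,e)&=\{(i,j)\mid \exists k,l:\
   i\,a\,k,\ \ i\,b\,l,\ \ k\,c\,l,\ \ k\,d\,j,\ \ l\,e\,j\},\\
 \mathsf{Ladder}(a,b,c)&=\{(i_1,j_n)\mid n\ge2,\ \
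   i_1\,a\,i_2\,a\cdots a\,i_n,\ \ j_1\,b\,j_2\,b\cdots b\,j_n,\ \
   \forall k:\ i_k\,c\,j_k\}.
\end{align*}
Both can be computed by moving the tokens of a Petri net along
relations. We ask which nets can be used in this way without losing
decidability. The following cases are known.
\begin{itemize}
\item \emph{Series-parallel Petri automata.} Brunet and Pous~\cite{BP}
  consider safe nets whose runs are series-parallel. They prove a Kleene
  theorem for them, and they show that comparing them is
  \expspace-complete when converse, $1$ and $\top$ are excluded.
\item \emph{Kleene allegories.} Nakamura~\cite{Nak} proves that validity
  is \expspace-complete for all plain expressions. Together with the
  Kleene theorem of~\cite{BP}, this makes the comparison of
  series-parallel automata decidable over the full signature, through a
  translation that is not polynomial.
\item \emph{Regular queries.} Reutter, Romero and Vardi~\cite{RRV} close
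  conjunctive queries under nesting, union and transitive closure, which
  covers $\mathsf{Bridge}$. Containment is 2\expspace-complete.
\end{itemize}
Each of these results gives a sufficient condition. We give necessary
and sufficient ones, for nets that need be neither safe nor
series-parallel.
\begin{enumerate}
\item Let $\N$ be a net whose arcs have distinct labels. Kleene
  allegories extended with $\N$ are decidable if and only if $\N$ has
  finite \emph{bond number}. The inequations that use $\N$ only on the
  left are decidable if and only if $\N$ has finite \emph{width}
  (Theorem~\ref{thm:main}). Both criteria are decidable
  (Proposition~\ref{prop:criteria}).
\item The nets of finite bond number are exactly those whose runs are
  described by an expression with arbitrary finite patterns
  (Theorem~\ref{thm:kleene}). So every Petri net operation with
  distinct labels is either a regular query or a source of
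  undecidability.
\item Over the full signature, inclusion of a safe automaton $\A$ in an
  automaton $\B$ of bond number at most $b$ is decidable in space
  $(|\A|\,|\B|)^{O(b)}$ (Theorem~\ref{thm:compare}). Comparison is
  \expspace-complete for the automata of~\cite{BP}, and
  2\expspace-complete for safe automata of finite bond number
  (Theorems~\ref{thm:sp} and~\ref{thm:2exp}).
\end{enumerate}
We also show that equality \emph{up to isomorphism} is undecidable over
the full signature, which answers a question of~\cite[Section~11]{BP}.

\subsection{Width and bonds}

A run of a net is an acyclic graph, with a vertex for each firing and an
edge for each token. The width counts the tokens that are present at the
same time. A bond is the set of edges between two complementary
connected parts of the graph, so the bond number measures how often two
parts of a run can communicate. A net for $\mathsf{Ladder}$ needs only a
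few tokens, but the rungs form arbitrarily large bonds.

\subsection{Why bonds matter}

When bonds are small, a run can be assembled from pieces with small
boundaries, in an order that follows the graph being read. An algorithm
then only has to remember these boundaries. When bonds are unbounded, we
find two loops in the net that must turn the same number of times. They
let an expression check that two segments of a word have equal length,
which is enough to encode tilings.

\medskip\noindent
Sections~\ref{sec:dags} and~\ref{sec:pa} introduce graphs and automata.
The two halves of the Kleene theorem are in Sections~\ref{sec:exp:pa}
and~\ref{sec:pa:exp}. Section~\ref{sec:compare} gives the algorithm, and
Section~\ref{sec:undec} shows that its hypotheses are necessary.
Complexity is treated in Section~\ref{sec:complexity}, and related work
in Section~\ref{sec:related}.

\section{Dags}\label{sec:dags}

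\begin{defi}[Dag]
A \emph{dag} over an alphabet $Y$ is a finite acyclic directed
multigraph, with edges labelled in $Y$, that has exactly one source and
exactly one sink, these being distinct. They are its \emph{terminals};
the other vertices are \emph{inner}.
\end{defi}

Paths, walks and connectivity ignore orientation unless we say
otherwise. A \emph{full path} is a directed path from the source to the
sink; every edge lies on one. If the edges of a dag $D$ are numbered
$1,\dots,k$, then $D(H_1,\dots,H_k)$ is obtained by replacing the $i$th
edge with the dag $H_i$. The two dags with two edges give series
composition $H_1H_2$ and parallel composition $H_1\cap H_2$, which
generate the \emph{series-parallel} dags from single edges. A
\emph{module} of a dag is a subgraph which is a dag and whose inner
vertices are incident with no other edge.

\begin{defi}[Cuts, bonds and ladders]
A \emph{cut} of a dag is the set of edges leaving a non-empty proper set
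of vertices closed under predecessors. The \emph{width} is the largest
size of a cut. A \emph{bond} of a connected multigraph is the set of
edges between two complementary, non-empty, connected sets of vertices.
A \emph{ladder of length $\ell$} consists of two vertex-disjoint
directed paths, the \emph{rails}, and paths $R_1,\dots,R_\ell$ joining
the two rails, the \emph{rungs}, such that no directed path (even of
length $0$) leads from $R_j$ to $R_i$ when $i<j$.
\end{defi}

A full path has exactly one edge in each cut.

\begin{lem}\label{lem:basic}
If the bonds of a dag have size at most $b$, then its width and the
lengths of its ladders are at most $b$, and its degrees are at most $2b$.
\end{lem}
\begin{proof}
One side of a cut is connected through the source and the other through
the sink, so cuts are bonds. The edges entering a vertex lie in a common
cut, and so do those leaving it. Given a ladder, delete the first rail
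and take the component of the second one. Its complement is connected,
and each of the disjoint rungs contains an edge of the resulting bond.
\end{proof}

Let $H^\circ$ be $H$ with an extra edge between its terminals. A
\emph{split} of $H$ is a partition of its vertices into two sets, each
empty or connected in $H^\circ$. Let $\beta(H)$ be the largest number of
edges of $H$ crossing a split. It bounds the size of the bonds of $H$.

\begin{lem}\label{lem:beta}
\begin{enumerate}
\item[(i)] $\beta(D(H_1,\dots,H_k))\le\sum_i\beta(H_i)$.
\item[(ii)] $\beta(H_1H_2\cdots H_r)\le2\max_i\beta(H_i)$.
\item[(iii)] If $H$ is series-parallel of width $c$, then $\beta(H)\le2c$.
\end{enumerate}
\end{lem}
\begin{proof}
A split restricts to a split of any module, since a detour outside the
module can be replaced by the extra edge. This gives (i).

For (ii), we show that at most two factors contain crossing edges. If
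such a factor has both terminals on one side, the other side lies inside
this factor. Otherwise, three such factors would give terminals
$z_1,z_2,z_3,z_4$, in this order, on alternating sides. But $\{z_1,z_3\}$
separates $z_2$ from $z_4$, even with the extra edge.

For (iii), we show by induction that a split is crossed by at most $c$
edges if it separates the terminals, and by at most $2c$ edges
otherwise. Widths add up under parallel composition, which settles that
case. Let $H=H_1H_2$; both factors have width at most $c$. If the middle
vertex lies on the same side as some terminal, then all crossing edges
lie in one factor, and the induction hypothesis applies to it.
Otherwise the terminals of $H$ are on the same side, and each factor
contributes at most $c$ edges.
\end{proof}

\section{Petri automata}\label{sec:pa}

\begin{defi}[Petri automaton]
A \emph{Petri automaton} $\A$ over $Y$ has a finite set $P$ of places,
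an initial place $\iota$, and a finite set of transitions
$t=\langle\pre t,\post t\rangle$ with $\emptyset\ne\pre t\subseteq P$ and
$\post t\subseteq Y\times P$. No place occurs twice in $\post t$. A
transition is \emph{initial} if $\pre t=\{\iota\}$ and \emph{final} if
$\post t=\emptyset$; no transition is both. An \emph{arc} is a
transition together with one element of its output. We write $|\A|$ for
the size of the description of $\A$.
\end{defi}

\begin{defi}[Trace]
A \emph{trace} of $\A$ is a dag with vertices labelled by transitions
and edges labelled in $Y\times P$, such that, for each vertex with label
$t$:
\begin{itemize}
\item the labels of its outgoing edges list $\post t$ without repetition;
\item if it is the source then $t$ is initial, and otherwise the places
  of its incoming edges list $\pre t$ without repetition.
\end{itemize}
Forgetting transitions and places gives a set $\G(\A)$ of dags over $Y$.
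The \emph{width} and the \emph{bond number} of $\A$ are the suprema of
the widths and of the bond sizes of its traces.
\end{defi}

Markings are multisets of places. A \emph{run} is a firing sequence from
$\{\iota\}$ to the empty marking in which only the last transition is
final. Listing the vertices of a trace in a topological order gives a
run, whose intermediate markings are cuts. Every run arises in this way.
An automaton is \emph{safe} if no reachable marking has two tokens in
one place; its width is then at most $|P|$. We call it
\emph{series-parallel} if it is safe and all its traces are
series-parallel.

Let $X$ be an infinite set of variables and
$\Xb=X\cup\{a'\mid a\in X\}\cup\{1,\top\}$. An interpretation of $X$ by
relations on a set $S$ extends to $\Xb$, with $a'$ as the converse of
$a$. A dag $H$ over $\Xb$ \emph{holds} at $(i,j)$ if some map from its
vertices to $S$ sends the source to $i$, the sink to $j$, and each edge
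to a pair in the relation named by its label. An automaton holds if one
of its traces does.

A \emph{graph} is a finite interpretation with a distinguished pair of
elements. The \emph{language} $\Ln(\A)$ is the set of graphs in which
$\A$ holds at this pair. The graph $\gr H$ is obtained from $H$ by
contracting the $1$-edges, deleting the $\top$-edges, and turning each
$a'$-edge into a reversed $a$-edge. A dag $H$ holds exactly where
$\gr H$ maps homomorphically, and homomorphisms compose. This gives the
usual characterisation.

\begin{fact}\label{fact:canon}
$\Rel\models\A\le\B$ iff $\Ln(\A)\subseteq\Ln(\B)$ iff
$\gr H\in\Ln(\B)$ for all $H\in\G(\A)$.
\end{fact}

\begin{rem}
The automata of~\cite{BP} are our series-parallel automata; their
accepting runs have a single final transition~\cite[Section~5]{BP}. The
only difference is that~\cite{BP} allows outputs
$(a_1,q),\dots,(a_k,q)$ with a common place. Send these outputs to fresh
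places, and join those by a transition with output $(1,q)$. This
polynomial change preserves the language, safety and the series-parallel
property.
\end{rem}

\begin{defi}[Automata as operations]
An automaton $\N$ over letters $x_1,\dots,x_m$ defines an $m$-ary
operation on relations. An \emph{$\N$-expression} is built like a plain
expression, but may also use this operation. We call $\N$
\emph{generic} if its arcs have pairwise distinct labels.
\end{defi}

Every net has a generic labelling, and its other labellings are
instances of that one.

\section{From expressions to Petri automata}\label{sec:exp:pa}

\begin{defi}[Dag expression]
\emph{Dag expressions} over $Y$ are given by
\[ e::=0\mid y\mid e\cup e\mid e^+\mid D(e_1,\dots,e_k), \]
where $y\in Y$ and $D$ is a dag with $k$ numbered edges. Their sets of
dags $\G(e)$ are defined as expected: $y$ denotes a single edge, $e^+$
denotes non-empty series compositions, and $D$ acts by substitution.
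\end{defi}

Plain expressions are equivalent to dag expressions over $\Xb$, because
$\conv e=\mathsf{Bridge}(\top,1,e,1,\top)$.

Call an automaton \emph{clean} if it is safe and if, in each reachable
marking, every enabled final transition consumes all the tokens.

\begin{prop}\label{prop:exp:pa}
From a dag expression $e$ one can compute a clean automaton $\A$ with
$\G(\A)=\G(e)$, and a finite bound on its bond number.
\end{prop}
\begin{proof}
The bound comes from Lemma~\ref{lem:beta}. The construction extends that
of~\cite[Section~6]{BP}. The cases of $0$ and letters are immediate. For
a union, take disjoint automata and duplicate their initial transitions
on a fresh initial place. For $e^+$, add $\langle\pre t,\post u\rangle$
for each final $t$ and initial $u$. By cleanliness, firing it amounts to
ending a run and starting another.

For $D(e_1,\dots,e_k)$, take a disjoint automaton for each edge of $D$.
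For each vertex of $D$, choose in all possible ways a final transition
for each incoming edge and an initial transition for each outgoing edge.
Add a transition with the inputs of the former and the outputs of the
latter; at the source, its input is a fresh initial place. Then remove
the old final transitions. Each vertex of $D$ fires at most once, and it
empties the automata of its incoming edges. So the result is clean and
has the required traces.
\end{proof}

When only the denoted relation matters, the labels $1$ and $\top$ allow
two further constructions.

\begin{lem}\label{lem:subst}
Let $\N$ be a clean automaton over $\Xb\uplus\{x_1,\dots,x_m\}$, and let
$\A_1,\dots,\A_m$ be clean automata over $\Xb$. There is a clean
automaton whose dags are those of $\N$ with each $x_i$-edge replaced by
a dag $1\cdot H\cdot1$, $H\in\G(\A_i)$. It uses one copy of $\A_i$ per
arc labelled $x_i$.
\end{lem}
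\begin{proof}
Replace each output $(x_i,q)$ by a $1$-labelled output to the initial
place of a private copy of $\A_i$. Give the final transitions of this
copy the output $(1,q)$. Count a non-empty copy as one token in $q$.
Then reachable markings project to reachable markings of $\N$. As $\N$
is safe, a copy is never entered while in use, and as $\A_i$ is clean,
it is empty once left. The claims follow.
\end{proof}

\begin{lem}\label{lem:safe}
For every automaton of finite width there is a clean automaton, using
$\top$ as an extra label, that defines the same operation.
\end{lem}
\begin{proof}
Let $c$ be the width. Replace each place by $c$ slots, and add a control
token whose place records the set of occupied slots. Each transition
takes its inputs from occupied slots, puts its outputs in free slots,
and passes the control token along an arc labelled $\top$. A final
transition is allowed only when it empties all slots, and it drops the
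control token. The new traces are the old ones with an additional
$\top$-path along a topological order.
\end{proof}

\section{From Petri automata to expressions}\label{sec:pa:exp}

\subsection{Decomposing dags without long ladders}

A dag is \emph{prime} if it has at least two edges and its only modules
are the single edges and itself. Fix $c,\ell\ge1$ and let
$M=c^2(3\ell c)^c$.

\begin{lem}\label{lem:prime}
A prime dag of width at most $c$ with no ladder of length $\ell$ has at
most $M$ edges.
\end{lem}
\begin{proof}
Out-degrees are at most $c$, so it suffices to derive a contradiction
from the existence of $c(3\ell c)^c$ inner vertices. Fix a topological
order. A \emph{window} is an interval $W$ of inner vertices, and a
\emph{strip} of $W$ is a component of the subgraph it induces. The
\emph{cuts of $W$} are those given by the prefixes of the order that
stop inside $W$ or at one of its two ends. The \emph{thickness} of a
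strip $K$ is the largest number of edges incident with $K$ in a cut of
$W$.

A full path that meets $K$ stays in $K$ as long as it is in $W$. Hence
its edge in each cut of $W$ is incident with $K$. It follows that a
window has at most $c$ strips, each of thickness between $1$ and $c$.

Let $W'\subseteq W$ be a window meeting $K$. Call it \emph{good} for $K$
if $K\cap W'$ is connected and no edge incident with $K$ jumps over
$W'$. If $W'$ is not good, every component $K'$ of $K\cap W'$ is a strip
of $W'$ thinner than $K$. Indeed, each cut of $W'$ contains an edge
incident with $K$ but not with $K'$: the jumping edge, or an edge
incident with another component.

Take a strip of thickness at most $w$ with at least $(3\ell c)^w$
vertices; one exists for $w=c$. Divide its window into $3\ell$ windows,
each with at least $c(3\ell c)^{w-1}$ of its vertices. If one of them is
not good, we obtain such a strip for $w-1$. Since thickness is positive,
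we end with a strip $K$ whose window is divided into $3\ell$ good
windows. Every full path that meets $K$ meets it in each of them.

Group these windows into three segments of $\ell$ consecutive windows.
For a segment $S$, consider the directed paths in $K\cap S$ from a
vertex with a predecessor before $S$ to a vertex with a successor after
$S$. These are exactly the parts in $S$ of the full paths that meet $K$.
Two vertex-disjoint ones would be the rails of a ladder of length
$\ell$, with one rung in each window. So by Menger's theorem, some
vertex meets them all.

We obtain vertices $z_1<z_2<z_3$ lying on every full path that meets
$K$. Let $D'$ be the union of the directed paths from $z_1$ to $z_3$.
Its inner vertices belong to $K$. Any edge at such a vertex lies on a
full path, which visits $z_1$ before and $z_3$ after; so this edge is in
$D'$. Thus $D'$ is a module. It has at least two edges and misses the
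source, a contradiction.
\end{proof}

Let $\K_0=\emptyset$. Let $\K_{i+1}$ consist of the series compositions
of one or more \emph{blocks}, a block being an edge or a dag
$D(H_1,\dots,H_k)$ with $k\le M$ and $H_1,\dots,H_k\in\K_i$.

\begin{lem}\label{lem:decomp}
A dag of width at most $c$ with no ladder of length $\ell$ belongs to
$\K_c$. Its bonds have size at most $(2M)^c$.
\end{lem}
\begin{proof}
We show by induction on $i\le c$ that such a dag is in $\K_i$ if its
width is at most $i$. Cuts of a module extend to cuts of the whole dag,
and ladders of a module are ladders of the whole dag, so modules inherit
the hypotheses. Splitting at the inner vertices that lie on all full
paths, we may assume that our dag $H$ has no such vertex, and we must
show that it is a block.

If $H$ is not an edge, write $H=D(H_1,\dots,H_k)$ with $k\ge2$ minimal.
Then $D$ is prime. Each cut of $D$ yields a cut of $H$ at least as
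large. Each ladder of $D$ yields one of $H$, by replacing edges with
full paths of the $H_j$. Hence $k\le M$ by Lemma~\ref{lem:prime}.

For each $j$, some full path of $H$ avoids the edges of $H_j$. Otherwise
the terminals of $H_j$ would lie on all full paths, they would be those
of $H$, and we would have $H_j=H$. This path adds an edge to each cut of
$H$ that extends a cut of $H_j$. So $H_j$ has smaller width than $H$,
and the induction hypothesis applies. The bound on bonds follows from
Lemma~\ref{lem:beta}.
\end{proof}

\subsection{Computing the expression}

\begin{thm}[Kleene theorem]\label{thm:kleene}
The following are equivalent, for every set $S$ of dags:
\begin{enumerate}
\item[(i)] $S=\G(e)$ for a dag expression $e$;
\item[(ii)] $S=\G(\A)$ for a safe automaton $\A$ of finite bond number;
\item[(iii)] $S=\G(\A)$ for an automaton $\A$ of finite bond number.
\end{enumerate}
\end{thm}
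\begin{proof}
By Proposition~\ref{prop:exp:pa}, only (iii)$\Rightarrow$(i) remains.
Lemmas~\ref{lem:basic} and~\ref{lem:decomp} give $c$ and $\ell$ such
that $\G(\A)\subseteq\K_c$. A \emph{sort} is a pair $(O,I)$, where $O$
is a non-empty subset of the output of some transition and $I$ is a
non-empty subset of the input of some transition. A \emph{partial trace}
of this sort is defined like a trace, except that the terminals are
unlabelled, the edges leaving the source list $O$, and the places of the
edges entering the sink list $I$. Let $E_i(O,I)$ be the set of dags in
$\K_i$ that underlie such a partial trace.

We show by induction on $i$ that these sets are denoted by expressions;
$0$ works for $i=0$. To label a block $D(H_1,\dots,H_k)$ as a partial
trace, one chooses a transition for each inner vertex of $D$ and a sort
$(O_j,I_j)$ for each edge. At each vertex, the sets $O_j$ of the
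outgoing edges must partition its output ($O$ for the source), and the
sets $I_j$ of the incoming edges must partition its input ($I$ for the
sink). The only remaining condition is $H_j\in E_i(O_j,I_j)$. There are
finitely many choices, including that of $D$, so the blocks of each sort
are denoted by an expression.

A series composition is labelled by choosing a transition at each
junction. So $E_{i+1}(O,I)$ is described by a finite word automaton
whose intermediate states are the transitions of $\A$ and whose letters
are the expressions for blocks. The classical Kleene theorem yields an
expression using union, series composition and ${}^+$. Finally, $\G(\A)$
is the union of the sets $E_c(\post t,\pre u)$, for $t$ initial and $u$
final.
\end{proof}

Series-parallel automata have bond number at most $2|P|$ by
Lemma~\ref{lem:beta}. For them, only series-parallel patterns $D$
contribute, and we recover the Kleene theorem of~\cite{BP}.

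\section{Comparing Petri automata modulo homomorphism}\label{sec:compare}

\subsection{A contraction lemma}

\begin{lem}\label{lem:contract}
Let $J$ be a connected loopless multigraph with at least two vertices,
with bonds of size at most $b$ and degrees at most $2b$. Suppose that
each edge carries an interval of integers, and that the intervals at
each vertex have a common point. Then there are adjacent vertices $u,v$
such that at most $2b$ edges have exactly one end in $\{u,v\}$, and the
intervals of all edges incident with $u$ or $v$ have a common point.
\end{lem}
\begin{proof}
Choose a vertex $z$ and a component $W$ of $J-z$ with $|W|$ minimal. If
$W=\{v\}$, all edges at $v$ go to $z$, and $u=z$ works.

Assume $|W|\ge2$. For $v\in W$, the graph $J-v$ is connected, since a
component of it avoiding $z$ would be a proper subset of $W$. So the
edges at $v$ form a bond, and $v$ has degree at most $b$. Choose for
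each $v\in W\cup\{z\}$ a point $\pi(v)$ common to its intervals, so as
to minimise $\sum_{v\in W}|\pi(v)-\pi(z)|$. It suffices to find two
adjacent vertices of $W$ with the same point.

Suppose there are none. Then some vertex of $W$ has a point other than
$\pi(z)$, by symmetry a smaller one. Take $v\in W$ with $\pi(v)$ least.
All neighbours of $v$ have larger points, so all intervals at $v$
contain $\pi(v)+1$. This contradicts minimality.
\end{proof}

\subsection{Summaries and certificates}

Fix automata $\A,\B$ over $\Xb$, with $\A$ safe, and a bound $b\ge2$ on
the bond number of $\B$. Let $H$ be a trace of $\A$, with vertices
$v_1,\dots,v_m$ in topological order. The \emph{bag} $V_i$ consists of
$v_i$ and the origins of the edges from $\{v_1,\dots,v_{i-1}\}$ to
$\{v_i,\dots,v_m\}$. It has at most $|P_\A|+1$ elements. Each vertex
belongs to an interval of bags, and each edge entering $v_i$ has both
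ends in $V_i$.

We run $\B$ directly on $H$. A \emph{token} is a pair $k@v$, where $v$
is a vertex of $H$ and $k$ is a place of $\B$ or a pair $(x,q)$ from an
output of $\B$. Multisets of tokens are rewritten by these rules.
\begin{itemize}
\item For a transition $t$ and a vertex $v$, consume $p@v$ for all
  $p\in\pre t$ and produce $k@v$ for all $k\in\post t$. If $t$ is final,
  then $v$ must be the sink of $H$; this is an \emph{end} rule.
\item For an initial transition $t$ and the source $v$ of $H$, consume
  nothing and produce $k@v$ for all $k\in\post t$; this is a
  \emph{start} rule.
\item Replace $(x,q)@u$ by $q@v$, if $x\in\{1,\top\}$ and $u=v$, or if
  $x\notin\{1,\top\}$ and $H$ has an $x$-edge from $u$ to $v$ or an
  $x'$-edge from $v$ to $u$ (where $a''=a$).
\item Replace $k@u$ by $k@v$, if an edge joins $u$ and $v$ in either
  direction, and either this edge is labelled $1$ or $k$ has the form
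  $(\top,q)$.
\end{itemize}
The rules \emph{at $v_i$} are those that involve only $v_i$ or use an
edge entering $v_i$.

A \emph{computation} goes from the empty multiset to itself and uses
exactly one start rule and one end rule. Its \emph{flow graph} has a
vertex for each rule application and an edge for each token. This is a
subdivided trace of $\B$. The subdivided edges witness their labels in
$\gr H$; for $\top$ any pair can be witnessed, as $H$ is connected.
Therefore $\gr H\in\Ln(\B)$ iff there is a computation. Subdivision only
creates bonds of size two. So flow graphs have bonds of size at most $b$
and, by Lemma~\ref{lem:basic}, degrees at most $2b$.

\begin{defi}[Summary]
A \emph{summary} is a pair $(w,\phi)$, where $w$ is a word of length at
most $2b$ over the letters $?\tau$ and $!\tau$, for tokens $\tau$, and
$\phi\subseteq\{\mathrm{start},\mathrm{end}\}$. It is \emph{true} if one
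can go from the empty multiset to itself by rule applications, additions
$?\tau$ and removals $!\tau$, so that the additions and removals spell
$w$, and start and end rules are each used once or not at all, according
to $\phi$.
\end{defi}

The \emph{goal} $(\varepsilon,\{\mathrm{start},\mathrm{end}\})$ is true
iff $\gr H\in\Ln(\B)$. A \emph{basic} summary of a rule lists its
consumed tokens with $?$, then its produced tokens with $!$, with the
appropriate $\phi$; it is true. To \emph{glue} $(w_1,\phi_1)$ and
$(w_2,\phi_2)$, where $\phi_1\cap\phi_2=\emptyset$, take a shuffle of
$w_1$ and $w_2$ and delete some factors $!\tau\,?\tau$ whose two letters
come from different words. If the result $w$ has length at most $2b$,
we obtain $(w,\phi_1\cup\phi_2)$. Gluing preserves truth, since the two
witnessing sequences can be interleaved accordingly.

\begin{defi}[Certificate]
A \emph{certificate} is a sequence $\Phi_1,\dots,\Phi_m$, where $\Phi_i$
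is a set of summaries with all vertices in $V_i$, such that:
\begin{enumerate}
\item[(a)] $\Phi_i$ contains the basic summaries of the rules at $v_i$,
  is closed under gluing, and does not contain the goal;
\item[(b)] $\Phi_i$ and $\Phi_{i+1}$ contain the same summaries with all
  vertices in $V_i\cap V_{i+1}$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:cert}
There is a certificate if and only if $\gr H\notin\Ln(\B)$.
\end{lem}
\begin{proof}
If $\gr H\notin\Ln(\B)$, the true summaries in each bag form a
certificate. Conversely, suppose that we have both a certificate and a
computation, with flow graph $J$. By (b), a summary that belongs to some
$\Phi_i$ belongs to every $\Phi_j$ such that $V_j$ contains its
vertices. Give the edge of $J$ for a token $k@v$ the interval
$\{i\mid v\in V_i\}$.

Order the edges of $J$ linearly, by time of production. For a set $U$ of
vertices of $J$, let $s(U)$ list in this order the edges entering $U$
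(with $?$) and leaving $U$ (with $!$), and record whether $U$ contains
the start and the end. If $U$ is a singleton, $s(U)$ is a basic summary.
If $U,U'$ are disjoint, $s(U\cup U')$ is a gluing of $s(U)$ and $s(U')$,
provided all three have length at most $2b$.

We maintain a partition of $J$ into connected classes $U$ such that
$s(U)$ belongs to some $\Phi_i$, starting from singletons. Contracting
the classes creates no new bond, so the quotient, without its loops,
satisfies the hypotheses of Lemma~\ref{lem:contract} as long as it has
two vertices. We get adjacent classes $U,U'$ and an index $i$ such that
$s(U),s(U')\in\Phi_i$ and $s(U\cup U')$ has length at most $2b$. Hence
$s(U\cup U')\in\Phi_i$, and we merge the two classes. When one class
remains, its summary is the goal, contradicting (a).
\end{proof}

\begin{thm}\label{thm:compare}
Given automata $\A,\B$ over $\Xb$ with $\A$ safe, and a bound $b\ge2$ on
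the bond number of $\B$, the inclusion $\Ln(\A)\subseteq\Ln(\B)$ is
decidable in space $(|\A|\,|\B|)^{O(b)}$.
\end{thm}
\begin{proof}
By Fact~\ref{fact:canon} and Lemma~\ref{lem:cert}, inclusion fails iff
some trace of $\A$ has a certificate. Guess a run of $\A$ step by step,
storing with each token its label and the name of the vertex that
produced it. This determines the current bag and the rules at the
current vertex, and $|P_\A|+2$ reusable names suffice. Guess the sets
$\Phi_i$ along the way, keeping two at a time, and check (a) and (b). A
bag has $(|\A|\,|\B|)^{O(b)}$ summaries. Savitch's theorem concludes.
\end{proof}

\section{The limit of decidability}\label{sec:undec}

In this section $\N$ is generic. Add to it, for each place $q$, an
\emph{idle} transition $\langle\{q\},\{(y_q,q)\}\rangle$ with a fresh
letter $y_q$. If $q_i$ is the place of the arc labelled $x_i$, the new
automaton defines the operation
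\[ y_\iota^*\cdot\N(x_1\cdot y_{q_1}^*,\dots,x_m\cdot y_{q_m}^*). \]
So, to prove undecidability, we may assume that idle transitions are
present. We can then subdivide the edges of traces at will. The letter
of an edge is determined by its origin and its place, so we only record
places.

\subsection{Pumps}

\begin{defi}[Pump]
A \emph{pump} consists of:
\begin{itemize}
\item a trace $H$;
\item a finite directed multigraph $\Gamma$, possibly with cycles and
  loops, whose vertices are labelled by non-final transitions and
  satisfy the conditions on inner vertices of traces;
\item a set $Z$ of edges of $\Gamma$, and a place-preserving injection
  $\zeta$ from $Z$ to the edges of $H$.
\end{itemize}
For $n\ge1$, form $H_n$ from $H$ and $n$ copies of $\Gamma-Z$ as follows.
For each $z\colon u\to v$ in $Z$, replace
$\zeta(z)\colon\bar u\to\bar v$ by the edges $\bar u\to v^1$,
$u^j\to v^{j+1}$ $(1\le j<n)$ and $u^n\to\bar v$. We require all $H_n$
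to be acyclic; they are then traces.

A \emph{track} is a directed cycle of $\Gamma$ with exactly one edge in
$Z$. The pump is \emph{tight} if the two ends of each edge of $Z$ are
connected in $\Gamma-Z$.
\end{defi}

\begin{lem}\label{lem:pump}
If $\N$ has infinite bond number, it has a tight pump with two
vertex-disjoint tracks $C_1,C_2$ in the same component of $\Gamma$. If
$\N$ has infinite width, we may moreover require an edge $\eta$ of
$\Gamma-Z$, not on $C_1$, such that:
\begin{enumerate}
\item[(i)] in each $H_n$, the $n$ copies of $\eta$ lie in a common cut;
\item[(ii)] some closed walk in $\Gamma-Z$ meets $C_1$ and uses $\eta$
  exactly once.
\end{enumerate}
\end{lem}
\begin{proof}
We first find a pump with two vertex-disjoint directed cycles in one
component. Then we unroll it.

\emph{Finite width $c$.} By Lemma~\ref{lem:decomp}, some trace has a
ladder of length
\[ \ell_c=(c+1)^{|P|}|P|^2+2. \]
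For $1\le j<\ell_c$, let $I_j$ be the closure of $R_1\cup\dots\cup R_j$
under predecessors. It avoids $R_{j+1}$, so each rail has exactly one
edge leaving it. By counting, there are $i<j$ and a place-preserving
bijection between the cuts of $I_i$ and $I_j$ that respects the edges of
the two rails. Put an idle vertex on each edge common to both cuts. Let
$\Gamma$ be the part between the two cuts, with its outgoing edges
plugged into its incoming edges along the bijection; these edges form
$Z$. Let $H$ be the trace with this part removed. Then $H_n$ repeats the
part $n$ times, and has a ladder of length $n$. The rails give two
disjoint cycles of $\Gamma$, joined by $R_j$.

\emph{Infinite width.} We use the ordering of runs of Jan\v car and
Leroux~\cite{Jan,Ler}. Take a sequence of runs, each with a
distinguished step, such that the markings before these steps grow
strictly in size. View a run as a word whose letters record a marking,
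the transition fired from it, and whether this step is the first, the
last or the distinguished one. Compare markings by inclusion and the
other components by equality. By the lemmas of Dickson and Higman, some
run $t_0t_1\cdots t_k$ embeds in a later run
$t_0\,\rho_1t_1\cdots\rho_kt_k$. Let $m_i$ and $m_i+d_i$ be the markings
before $t_i$ in these two runs. Then $d_0=d_k=0$, some $d_h$ is
non-zero, and $\rho_i$ leads from $m_i+d_{i-1}$ to $m_i+d_i$.

Draw $\rho_i$ as an acyclic graph $\Gamma_i$ with pending edges for
these two markings, adding idle vertices so that no edge is pending at
both ends. Plug the $d_i$ outputs of $\Gamma_i$ into the $d_i$ inputs of
$\Gamma_{i+1}$. Plug the $m_i$ outputs of $\Gamma_i$ into its own $m_i$
inputs; these edges form $Z$. This defines $\Gamma$. Let $H$ be a trace
of the first run, with idle vertices inserted so that the cuts just
before $t_1,\dots,t_k$ are disjoint. Let $\zeta$ send the $Z$-edges of
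$\Gamma_i$ to the cut before $t_i$. Listing the $n$ copies of $\Gamma_i$
just before $t_i$ orders $H_n$ topologically, so we have a pump.

Let $\eta_0$ be an edge from $\Gamma_h$ to $\Gamma_{h+1}$. Its copies in
$H_n$ all lie in the cut before $t_h$. Each vertex of $\Gamma$ has a
predecessor and a successor. Going backwards from $\eta_0$, we find a
directed cycle within $\Gamma_1,\dots,\Gamma_h$. Going forwards, we find
one within $\Gamma_{h+1},\dots,\Gamma_k$. They are joined by a path $Q$
that uses $\eta_0$ once.

\emph{Unrolling.} Let $\tilde\Gamma$ have a copy of $\Gamma-Z$ at each
level $j\in\mathbb Z$, with the edges of $Z$ going from each level to
the next. As $\Gamma-Z$ is acyclic, each vertex has directed paths to
all higher levels and from all lower ones. So $\tilde\Gamma$ has
finitely many components, and the shift by some $g\ge1$ fixes each of
them. Choose $r$ such that any two vertices of one level and one
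component are connected within $r$ levels of it. Our two cycles have
$\delta_1,\delta_2\ge1$ edges in $Z$. Lift them to bi-infinite directed
paths $\tilde C_1,\tilde C_2$, joined by a lift of the connecting path.
These are disjoint, and invariant under the shift by $\delta_1\delta_2$.

Let $m>2r$ be a multiple of $g\delta_1\delta_2$. Let $\Gamma'$ be the
quotient of $\tilde\Gamma$ by the shift by $m$, and let $Z'$ consist of
the edges from level $m$ to level $1$. With the same $H$, this is a
pump, whose $n$th trace is $H_{mn}$. The images of $\tilde C_1$ and
$\tilde C_2$ are disjoint tracks in one component. The graph
$\Gamma'-Z'$ consists of the levels $1,\dots,m$. Within it, every vertex
is connected to level $r+1$, so two vertices from the same component of
$\tilde\Gamma$ are connected. The ends of an edge of $Z'$ are two such
vertices, because $g$ divides $m$. Hence the new pump is tight.

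In the case of infinite width, the shifts of the lift of $Q$ by
multiples of $\delta_1\delta_2$ all join $\tilde C_1$ to $\tilde C_2$,
and they use different copies of $\eta_0$. For large $m$, two of them
lie within the levels $1,\dots,m$. Together with parts of $\tilde C_1$
and $\tilde C_2$ they form a closed walk. Let $\eta$ be the copy of
$\eta_0$ on the first of them.
\end{proof}

\subsection{Coloured traces}

Fix such a pump. Write $z_i\colon u_i\to v_i$ for the $Z$-edge of $C_i$,
and $\zeta(z_i)\colon\bar u_i\to\bar v_i$. The \emph{colours} are the
vertices of $H$ and $\Gamma$. The \emph{wires} are their edges, with $z$
and $\zeta(z)$ identified, so that some wires have two origins and two
targets. A \emph{step} is a triple $(\kappa,\omega,\kappa')$, where
$\kappa$ is an origin and $\kappa'$ a target of the wire $\omega$. It
\emph{belongs} to the arc given by the transition of $\kappa$ and the
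place of $\omega$.

A \emph{colouring} of a trace assigns colours to its vertices and wires
to its edges. Each edge must give a step belonging to its own arc, and
the source and sink must be coloured by those of $H$. Each $H_n$ has an
evident colouring. Other traces may have colourings too, but they cannot
desynchronise the two tracks.

\begin{lem}\label{lem:colour}
In a coloured trace:
\begin{enumerate}
\item[(i)] for each edge $\kappa\to\kappa'$ of $\Gamma-Z$, the edges with
  this wire form a bijection between the vertices coloured $\kappa$ and
  those coloured $\kappa'$;
\item[(ii)] each vertex of $H$ colours exactly one vertex;
\item[(iii)] there is $n\ge0$ such that, for $i=1,2$, the edges with a
  wire in $C_i$ form a single directed path, from the vertex coloured
  $\bar u_i$ to the one coloured $\bar v_i$, going $n$ times around
  $C_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Only the source and the sink can be coloured by those of $H$. A vertex
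other than the sink has an outgoing edge, so it has the same transition
as its colour $\kappa$. Hence it has exactly one edge for each wire
leaving $\kappa$, and one for each wire entering $\kappa$. This gives
(i). Let $\#\kappa$ be the number of vertices coloured $\kappa$. By (i)
and tightness, $\#$ is constant on each component of $\Gamma$.

Let $\bar u\to\bar v$ be an edge of $H$ that does not enter the sink,
and count the edges with this wire. We get $\#\bar u=\#\bar v$, or
$\#\bar u+\#u=\#\bar v+\#v$ if it is the image of $u\to v$. As
$\#u=\#v$, in both cases $\#\bar u=\#\bar v$. Starting from the source,
we obtain (ii).

Among the edges with a wire in $C_i$, each vertex coloured in $C_i$ has
one incoming and one outgoing edge. The vertex coloured $\bar u_i$ has
one outgoing edge, and the only other possible endpoint is the vertex
coloured $\bar v_i$. By acyclicity these edges form one path through all
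vertices coloured in $C_i$. It goes around $\#v_i$ times, and
$\#v_1=\#v_2$.
\end{proof}

\subsection{Two reductions}

Consider an alphabet
$\Sigma=\Sigma_0\uplus\{\triangleright,\triangleleft,\square\}$, a
regular language
$L\subseteq\triangleright\,\Sigma_0^*\triangleleft\Sigma_0^*\,\square$
and a set $F\subseteq\Sigma^2$. For $w\in L$, let $n(w)$ be the distance
from $\triangleright$ to $\triangleleft$. Call $w$ \emph{good} if
$(w_j,w_{j+n(w)})\notin F$ whenever both positions exist.

It is undecidable whether $L$ has a good word. Indeed, it is undecidable
whether some rectangle can be tiled with given tiles and border
conditions~\cite{vEB}. Write a tiling row by row, with separators around
the rows, the first two being $\triangleright,\triangleleft$ and the
last $\square$. Let $L$ check the horizontal and border conditions. Let
$F$ contain the vertically incompatible pairs, and the pairs made of a
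tile and a separator; the latter force all rows to have the same length.

\begin{prop}\label{prop:right}
If $\N$ has infinite bond number, then $\Rel\models e\le f$ is
undecidable for plain expressions $e$ and $\N$-expressions $f$.
\end{prop}
\begin{proof}
Use as variables the letters of $\Sigma$, the colours, and a symbol $s$.
Obtain $e$ from a regular expression for $L$ by replacing each letter
$a$ with
\[ (1\cap a)\cdot\textstyle\prod_\kappa(1\cap\kappa\top)\cdot s. \]
The graph of a word $w$ is an $s$-path. Its $j$th vertex, for
$j\le|w|$, has a loop labelled $w_j$ and, for each colour $\kappa$, a
$\kappa$-edge to a new vertex $(\kappa,j)$.

Fix $(a_2,b_2)\in F$, and let $(a_1,b_1)=(\triangleright,\triangleleft)$.
To each step $(\kappa,\omega,\kappa')$ we associate an expression $r$.
It is $\top$ if $\omega$ is on neither track, and $1$ if $\omega$ is on
$C_i$ and differs from $z_i$. For $\omega=z_i$ it is given by
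\[
\begin{array}{c|cccc}
(\kappa,\kappa')&(\bar u_i,v_i)&(u_i,v_i)&(u_i,\bar v_i)&(\bar u_i,\bar v_i)\\\hline
r&\top a_i&s&s\,b_i\top&0
\end{array}
\]
For each arc $\alpha$, let $f_\alpha$ be the union of the expressions
$\conv\kappa r\,\kappa'$ over the steps belonging to $\alpha$. As $\N$
is generic, we may substitute $f_\alpha$ for the label of $\alpha$. With
$\kappa_0,\kappa_1$ the source and sink of $H$, consider
\[ \top\cdot\kappa_0\cdot\N\big((f_\alpha)_\alpha\big)\cdot\conv{\kappa_1}\cdot\top. \]
Suppose that it holds in the graph of $w$. Then some trace is mapped to
the vertices $(\kappa,j)$, and this colours the trace. By
Lemma~\ref{lem:colour} and the table, there is $n\ge1$ such that, for
$i=1,2$, some letter $a_i$ is followed at distance $n$ by $b_i$. The
case $i=1$ gives $n=n(w)$.

Conversely, let $n=n(w)$ and suppose that, for $i=1,2$, the letters
$a_i,b_i$ occur at positions $j_i,j_i+n$. Map the $l$th copy of a vertex
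$\kappa$ of $C_i$ to $(\kappa,j_i+l-1)$, and any other vertex of $H_n$
with colour $\kappa$ to $(\kappa,1)$. This shows that the expression
holds.

Let $f$ be the union of these expressions over $(a_2,b_2)\in F$. As in
Fact~\ref{fact:canon}, $\Rel\models e\le f$ iff $f$ holds in the graph
of every $w\in L$, that is, iff there is no good word.
\end{proof}

\begin{prop}\label{prop:left}
If $\N$ has infinite width, then $\Rel\models e\le f$ is undecidable for
$\N$-expressions $e$ and plain expressions $f$.
\end{prop}
\begin{proof}
The variables are now the pairs of a step and a letter of $\Sigma$.
Obtain $e$ from $\N$ by substituting, for the label of each arc, the
union of the variables whose step belongs to it. The graphs of $e$ are
the traces of $\N$ with such variables on their edges. The expression
$f$ is a union that detects the defects listed below. Recall that
$\top g\top$ holds iff $g$ is non-empty.

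The first defect is that the steps do not form a colouring. Either two
edges disagree on the colour of a common end, or a terminal has the
wrong colour. This is detected by expressions $\top\xi\chi\top$,
$\top\conv\xi\chi\top$, $\top\xi\conv\chi\top$, $\xi\top$ and $\top\xi$,
for suitable variables $\xi,\chi$. In the absence of this defect,
Lemma~\ref{lem:colour} applies. Call \emph{positions} the vertices
coloured $v_1$. They are ordered along the path for $C_1$, and the
letters on the edges by which this path leaves them spell a word $w$.

The second defect is $w\notin L$. This is a regular property of the
labels along that path.

Assume that both defects are absent. Following $C_1$ once gives an
expression $s$ for the successor relation on positions. Let $\hat a$ be
the identity on the positions with letter $a$; it is a union of
expressions $1\cap\xi\top$. The cyclic successor is
$s_\circ=s\cup\hat\square\top\hat\triangleright$. Start the closed walk
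of Lemma~\ref{lem:pump} at $v_1$, by extending it along $C_1-z_1$.
Following its wires, forwards or backwards, gives an expression $\pi$.
By Lemma~\ref{lem:colour}(i), it denotes a permutation of the positions.
The remaining defects are the non-emptiness of
\[
\hat\triangleright\,\pi\,\hat a\quad(a\ne\triangleleft),\qquad
s\,\pi\ \cap\ \pi\,s_\circ\,(s^+\cup\conv{(s^+)}),\qquad
\hat a\,(\pi\cap s^+)\,\hat b\quad((a,b)\in F).
\]
The first two are empty iff $\pi$ is the rotation by $n(w)$. In that
case the last ones are empty iff $w$ is good. So a graph of $e$ without
defect yields a good word.

Conversely, let $w$ be a good word of length $n$. Write it on the
positions of $H_n$, where $\pi$ is the identity. The copies of $\eta$
lie in a common cut, so permuting their targets gives another coloured
trace, with the same path for $C_1$. The walk uses $\eta$ exactly once,
so we can make $\pi$ any permutation. The rotation by $n(w)$ gives a
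graph without defect. Hence $\Rel\models e\le f$ iff there is no good
word.
\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{thm:main}
Let $\N$ be a generic Petri automaton.
\begin{enumerate}
\item Validity of $e\le f$, for $\N$-expressions $e$ and plain
  expressions $f$, is decidable if and only if $\N$ has finite width.
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $\N$ has finite bond number;
\item[(b)] $\G(\N)=\G(e)$ for some dag expression $e$;
\item[(c)] some dag expression, possibly using $1$ and $\top$, defines
  the same operation as $\N$;
\item[(d)] validity of inequations between $\N$-expressions is decidable;
\item[(e)] validity of $e\le f$ is decidable for plain $e$ and
  $\N$-expressions $f$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
If $\N$ has finite width, then Proposition~\ref{prop:exp:pa} and
Lemmas~\ref{lem:subst} and~\ref{lem:safe} turn any $\N$-expression into
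an equivalent safe automaton. A plain expression gives an automaton with
a known bound on its bonds, so Theorem~\ref{thm:compare} applies. The
converse is Proposition~\ref{prop:left}.

In the second part, (a)$\Rightarrow$(b) is Theorem~\ref{thm:kleene}, and
(b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial. Under (c),
$\N$-expressions translate to dag expressions, and (d) follows from
Proposition~\ref{prop:exp:pa} and Theorem~\ref{thm:compare}. Finally,
(e)$\Rightarrow$(a) is Proposition~\ref{prop:right}.
\end{proof}

\begin{rem}
Genericity is only used for undecidability, and there it cannot be
dropped. An automaton over a single letter $x$ that produces all
non-empty paths defines $x^+$, whatever its other traces are. The
theorem thus classifies nets, and not each of their labellings.
\end{rem}

\section{Complexity}\label{sec:complexity}

All automata in the comparison problems below are over $\Xb$.

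\begin{thm}\label{thm:sp}
Language inclusion and equality of series-parallel automata are
\expspace-complete. The upper bound for $\Ln(\A)\subseteq\Ln(\B)$ only
requires $\A$ to be safe.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:compare} with $b=2|P_\B|$, by
Lemma~\ref{lem:beta}. Validity of inequations without converse, $1$ and
$\top$ is \expspace-hard~\cite[Section~10]{BP}, and
Lemma~\ref{lem:subst} turns such expressions into series-parallel
automata of polynomial size. Inclusion reduces to equality using union.
\end{proof}

\begin{prop}\label{prop:criteria}
One can decide whether an automaton has finite width and whether it has
finite bond number, and compute bounds when it does. For safe automata
the second question is in \pspace, and a finite bond number is at most
$2^{|P|^{O(1)}}$.
\end{prop}
\begin{proof}
By the proof of Lemma~\ref{lem:pump}, the width is infinite iff some run
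embeds in another with some $d_h\ne0$; we can search for such a pair. In
parallel, we test for $c=1,2,\dots$ whether some run visits a marking
with more than $c$ tokens. This is an instance of Petri net
reachability, which is decidable~\cite{Mayr}. One of the two searches
ends. Infinite width implies infinite bond number.

Suppose that the width is at most $c$. The same proof shows that a
ladder of length $\ell_c$ can be pumped to ladders of any length. By
Lemmas~\ref{lem:basic} and~\ref{lem:decomp}, the bond number is
therefore finite iff it is at most $b=(2c^2(3\ell_cc)^c)^c$. To look for
a larger bond, guess a run and a side for each firing. Store, for each
token, its place and the side of its origin, and store which of these
origins are already connected within their side. Count the crossing
edges up to $b+1$, and the completed components of each side up to two.
This takes space polynomial in $c$ and in the size of the automaton. For
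safe automata, take $c=|P|$.
\end{proof}

\begin{thm}\label{thm:2exp}
Language inclusion of safe automata of finite bond number is
2\expspace-complete.
\end{thm}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:compare} and
Proposition~\ref{prop:criteria}. For hardness, let $n\ge1$ be given in
unary and $N=2^n$. Let $\Lambda(x,y)$ be the operation
$\mathsf{Ladder}(x,x,y)$ restricted to exactly $N$ rungs; note that
$\Lambda(x,1)=x^{N-1}$. It is defined by the following clean automaton,
which has a single trace:
\[
\begin{array}{l@{\qquad}l}
\iota\to(x,A),(y,R_0),\langle1\rangle & R_0\to(x,B),(\top,T)\\
A,T,\langle k\rangle\to(x,A),(y,R),\langle k+1\rangle & B,R\to(x,B),(\top,T)\\
A,T,\langle N-1\rangle\to(y,R_1) & B,R_1\to\emptyset
\end{array}
\]
Here $\langle k\rangle$ is a binary counter, stored by $n$ tokens on
$2n$ places, with arcs labelled $\top$. Its increments take $n$
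transitions, one for each length of the carry. So the size is polynomial
in $n$.

Tiling a corridor of width $2^N$ is 2\expspace-hard, as it simulates
Turing machines in that space~\cite{vEB}. As in~\cite{CDLV}, we write
the tiling as a sequence of cells with addresses. The left-hand
automaton produces $s$-paths whose vertices carry their attributes as
loops. The path is divided into cells, and the cells into rows. Each
vertex carries the tile of its cell, a bit $\mathit{bit}_\gamma$ and a
next bit $\mathit{next}_\gamma$, with $\gamma\in\{0,1\}$. Loops $c$ or
$\bar c$ tell whether it begins a cell, and loops $r$ or $\bar r$
whether it begins a row. An extra last vertex carries only $c$ and $r$.
A word automaton of polynomial size enforces that:
\begin{itemize}
\item in each cell, the next bits spell the cyclic successor of the
  number spelt by the bits;
\item each row begins with an all-zero cell and ends at its first
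  all-one cell;
\item the horizontal and border conditions hold.
\end{itemize}
Let $\nu=(s\bar r)^*\,s\,r\,(s\bar r)^*$, which leads to the next row.
The right-hand side is the union of the expressions $\top g\top$, for
$g$ among
\[
c\,(s^+\cap\Lambda(1\cup s,1))\,c,\qquad
\Lambda(s\bar c,1)\,s\bar c,\qquad
\mathit{next}_\gamma\,\Lambda(s,1)\,s\,\mathit{bit}_{1-\gamma},
\]
\[
c\,a\,\Lambda\big(s,\ \textstyle\bigcup_\gamma
   \mathit{bit}_\gamma\,\nu\,\mathit{bit}_\gamma\big)\,b\,s\,c
\qquad\text{for vertically incompatible tiles }a,b.
\]
The first two detect a cell shorter or longer than $N$, and the third a
wrong increment. When these defects are absent, each row has the
addresses $0,\dots,2^N-1$. The last expressions then detect incompatible
tiles at the same address in consecutive rows. So the inclusion fails
iff there is a tiling. Lemma~\ref{lem:subst} turns both sides into safe
automata of polynomial size. Their dags are given by dag expressions, so
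their bond numbers are finite.
\end{proof}

Comparing the graphs themselves, rather than their closures under
homomorphism, behaves differently.

\begin{prop}\label{prop:iso}
It is undecidable whether two series-parallel automata over $\Xb$ have
the same set of graphs $\{\gr H\mid H\in\G(\A)\}$ up to isomorphism.
\end{prop}
\begin{proof}
Ibarra~\cite{Iba} proved that equality of rational subsets of
$\Sigma^*\times\{d\}^*$ is undecidable. Describe such a set by a regular
expression over $\Sigma\uplus\{d\}$, and replace $d$ with
$1\cap\top d\top$. A pair $(w,d^k)$ gives a path spelling $w$ together
with $k$ isolated $d$-edges, and this graph determines the pair.
Proposition~\ref{prop:exp:pa} turns the expression into a
series-parallel automaton.
\end{proof}

Table~\ref{tab:summary} collects the results on inclusion. The first
line is Theorem~\ref{thm:compare}, with hardness inherited from word
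automata. The fourth line combines that theorem with
Lemma~\ref{lem:safe} and Proposition~\ref{prop:criteria}. The fifth is
Proposition~\ref{prop:right} for a net of finite width producing all
ladders, and the last comes from the proof of
Proposition~\ref{prop:left}.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
$\A$ & $\B$ & $\Ln(\A)\subseteq\Ln(\B)$\\\hline
safe & bond number at most a fixed $b\ge2$ & \pspace-complete\\
safe & series-parallel & \expspace-complete\\
safe & safe, finite bond number & 2\expspace-complete\\
finite width & finite bond number & decidable\\\hline
series-parallel & safe & undecidable\\
arbitrary & series-parallel & undecidable
\end{tabular}
\caption{Comparing Petri automata with converse, $1$ and $\top$.}
\label{tab:summary}
\end{table}

\section{Relationship with earlier work}\label{sec:related}

Working on a path decomposition of the left-hand graph, with local
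closure rules, is the approach of Nakamura~\cite{Nak}. His rules follow
the syntax of an expression; ours rely on Lemma~\ref{lem:contract}
instead, which is why they apply to arbitrary nets. Guessing closed sets
to certify rejection goes back to Vardi's treatment of two-way
automata~\cite{Var}. Lodaya and Weil~\cite{LW} proved a Kleene theorem
for series-parallel languages of bounded width.
Theorem~\ref{thm:kleene} shows that, outside the series-parallel
setting, width has to be replaced by the bond number.

Over $\Xb$, dag expressions are a notation for the regular queries
of~\cite{RRV}, where decidability of their containment was first proved.
What Theorem~\ref{thm:main} adds is that this class is maximal among
Petri net operations with distinct labels. The size of the largest bond
is Figueira's \emph{bridgewidth}~\cite{Fig}. He uses it, on the finite
pattern of a conjunctive regular path query, to separate \pspace\ from
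\expspace. Here it is measured on the infinitely many runs of a net, and
it separates decidability from undecidability.

Containment of Datalog programs is undecidable in general~\cite{Shm}.
The guarded queries of Bourhis, Kr\"otzsch and Rudolph~\cite{BKR} are a
decidable fragment that can express ladders whose rungs are single
edges. This agrees with Proposition~\ref{prop:right}, where the rungs
are instantiated with unguarded expressions such as $\top$. Undirected
graphs without long ladder minors are described by Huynh, Joret, Micek,
Seweryn and Wollan~\cite{HJMSW}. Lemma~\ref{lem:decomp} is a statement
of the same kind for dags of bounded width.

\end{document}
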